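# Uniformization by Least Ricci Curvature, and Quasihyperbolic Geodesics in All Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every noncompact Riemannian manifold of dimension at least three is conformal to a complete metric whose least Ricci curvature is constant. No hypothesis at infinity is needed. In the negative case there is a canonical such metric, and it behaves like the Poincaré metric of a Riemann surface. A domain in the $n$-sphere carries it exactly when the domain omits three points. On Euclidean domains it obeys the Beardon–Pommerenke estimate, has the same quasi-geodesics as the quasihyperbolic metric, and is Gromov hyperbolic exactly when that metric is.

## 1. Introduction

Throughout, $M$ is a connected noncompact manifold without boundary, of dimension $n\ge3$, with a smooth Riemannian metric $g_0$ that need not be complete. A *conformal metric* is a metric $g=e^{2u}g_0$ with $u\in C^2$. Its *least Ricci curvature* is
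$$\mu_g(x):=\frac1{n-1}\min\{\operatorname{Ric}_g(e,e): e\in T_xM,\ |e|_g=1\}.$$
On a surface this would be the Gauss curvature. For a domain $\Omega\subsetneq\mathbb R^n$ we put $\delta(x):=\operatorname{dist}(x,\partial\Omega)$, and we write $k$ for the length distance of the *quasihyperbolic metric* $|dx|/\delta$.

In the plane, hyperbolic and Euclidean geometry are linked by three theorems.

- A domain in the sphere has a Poincaré metric exactly when it omits three points.
- Beardon and Pommerenke [BP] determined this metric, up to a constant factor, from $\delta$ and the sizes of separating annuli.
- Buckley and Herron [BuH] proved that in every such plane domain the Poincaré and quasihyperbolic metrics have the same quasi-geodesics, and that one is Gromov hyperbolic if and only if the other is.

The quasihyperbolic metric makes sense in all dimensions. The difficulty in extending these theorems lies in finding the other metric. The usual candidate has constant scalar curvature. Loewner and Nirenberg [LN] constructed it on smooth domains, but it does not see isolated boundary points, and neither do its fully nonlinear variants in [GLN]. On general manifolds the existence of a complete conformal metric of constant scalar curvature is Yau's noncompact Yamabe problem [Ya, Problem 32], and Jin [J] showed that there may be none.

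We show that the problem is always solvable if scalar curvature is replaced by least Ricci curvature. Say that $M$ is *of hyperbolic type* if it carries some conformal metric, complete or not, with $\mu\le-1$ everywhere.

**Theorem A.** *Every connected noncompact Riemannian manifold of dimension $n\ge3$ is conformal to a complete $C^{2,\alpha}$ metric with constant least Ricci curvature. More precisely:*

(a) *If $M$ is of hyperbolic type, then among the conformal metrics with $\mu\le-1$ there is a largest one, $g_M$. It is complete and has $\mu\equiv-1$.*

(b) *Otherwise $M$ carries a complete conformal metric with $\mu\equiv0$, and so with nonnegative Ricci curvature.*

We call $g_M$ the *Poincaré metric* of $M$. Conformal immersions between $n$-manifolds do not increase it, conformal coverings preserve it, and every manifold with at least three ends has one; see Corollary 4.2. It is canonical because it is the largest solution. We do not claim that it is the only complete solution, although Proposition 4.3 rules out any other smooth one with sectional curvature bounded below.

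The equation $\mu=\text{const}$ was introduced by Guan and Wang [GW]. They proved local estimates for it and solved it on closed manifolds whose given metric has $\mu<0$ or $\mu>0$. Related equations have been solved on noncompact manifolds under hypotheses at infinity, which supply a complete barrier; see [AM], [Yu], [DW]. Theorem A has no such hypothesis.

With this metric, all three planar theorems hold in every dimension. Let $\Omega\subset\mathbb R^n$ be a domain whose complement $E:=\mathbb R^n\setminus\Omega$ has at least two points. For $x\in\Omega$ and $a\in E$ put
$$\beta_a(x):=\inf_{b\in E\setminus\{a\}}\Bigl|\log\frac{|x-a|}{|b-a|}\Bigr|,\qquad \beta(x):=\sup_{a\in E}\beta_a(x).$$
This is a Lipschitz variant of the function used in [BP].

**Theorem B.** *A domain $\Omega\subsetneq\mathbb S^n$ is of hyperbolic type if and only if it omits at least three points. If $\Omega\subset\mathbb R^n$ omits at least two points of $\mathbb R^n$ and $g_\Omega=\lambda^2|dx|^2$, then*
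$$\frac{c_n}{\delta\,(1+\beta)}\le\lambda\le\frac{4}{\delta\,(1+\beta)},$$
*where $c_n>0$ depends only on $n$. For balls, punctured balls and round annuli, $\lambda$ is given by the same formula as in the plane.*

Write $h$ for the distance induced by $g_\Omega$.

**Theorem C.** *Let $\Omega\subset\mathbb R^n$ be any domain that omits at least two points.*

(a) *A path that is $\Lambda$-chordarc for one of $h,k$ is $\Lambda'$-chordarc for the other, with $\Lambda'=\Lambda'(\Lambda,n)$. Thus $h$ and $k$ have the same quasi-geodesics.*

(b) *$(\Omega,h)$ is Gromov hyperbolic if and only if $(\Omega,k)$ is. Each hyperbolicity constant is bounded in terms of the other and $n$.*

We construct $g_M$ by exhaustion, as in [LN]. The main issue is whether the limit is complete, since no barrier is available. The following result settles this and uses no differential equation.

**Theorem D.** *Let $D_1\Subset D_2\Subset\cdots$ be smooth domains that exhaust $M$. Let $g_j$ be a complete conformal metric on $D_j$ with $\operatorname{Ric}\ge-(n-1)g_j$. If $g_j$ converges locally uniformly to a continuous Riemannian metric $g$, then $g$ is complete.*

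Here is the idea. The $n$-energy of a function is conformally invariant, so we may examine one $n$-harmonic potential in two different metrics $g_i$ and $g_j$. Along a divergent path of finite length, a Harnack inequality in $g_i$ keeps the potential away from zero for a long time. The potential nevertheless vanishes further along the path, and a Loewner estimate in $g_j$ shows that this drop costs a definite amount of energy near infinity. That contradicts the convergence of the potentials. (Ma and Qing [MQ] connect Ricci curvature with the $n$-Laplacian in a different way, through an equation for the conformal factor.)

Section 2 fixes notation and lists the results we quote, and Section 3 contains the technical tools. We prove Theorems D and A in Section 4, Theorem B in Section 5, and Theorem C in Sections 6 and 7.

## 2. Preliminaries

### General Information

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on the stated data, and $A\simeq B$ if also $B\lesssim A$. Domains are connected. A rectifiable path is *$\Lambda$-chordarc* for a distance $d$ if each subpath has length at most $\Lambda$ times the distance between its endpoints. Up to parametrization, chordarc paths and quasi-geodesics are the same. A geodesic space is *Gromov hyperbolic* if its geodesic triangles are uniformly thin. In such a space, triangles with $\Lambda$-chordarc sides are also uniformly thin, and the property is invariant under bi-Lipschitz maps [BrH, III.H.1].

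### Conformal Metrics

Derivatives refer to $g_0$ unless we say otherwise. Regarded as a $g_0$-symmetric endomorphism, the negative of the Ricci tensor of $g=e^{2u}g_0$ is
$$S[u]=(n-2)\nabla^2u+(\Delta u)I+(n-2)\bigl(|\nabla u|^2I-\nabla u\otimes\nabla u\bigr)-\operatorname{Ric}_{g_0}.$$
Let $Q[u]$ be its largest eigenvalue. Then $Q[u]=-(n-1)\mu_g e^{2u}$, and $Q[u]$ is unchanged when a constant is added to $u$. Given a continuous function $f$, consider
$$Q[u]+f=(n-1)e^{2u}.\tag{$*_f$}$$
A *subsolution* is a $C^2$ function that satisfies this with $\ge$, and a *supersolution* is one that satisfies it with $\le$. When $f$ is not mentioned it is zero. Then solutions have $\mu=-1$ and subsolutions have $\mu\le-1$.

**2.1 Lemma (Comparison).** *Let $u$ be a subsolution and $v$ a supersolution of $(*_f)$ on a relatively compact open set $W$. If $\limsup(u-v)\le0$ at $\partial W$, which may be empty, then $u\le v$.*

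*Proof.* Otherwise $u-v$ has a positive interior maximum. There $\nabla u=\nabla v$ and $\nabla^2u\le\nabla^2v$, so $S[u]\le S[v]$. Hence $e^{2u}\le e^{2v}$ at that point, a contradiction. ∎

### Quoted Results

**2.2 Fact** [CCa, Theorems 6.6, 8.1, 8.3]**.** There is $\alpha=\alpha(n)\in(0,1)$ with the following property. Let $u\in C^2$ satisfy $\sup_P\bigl(a_P^{ij}\partial_{ij}u-f_P\bigr)=0$ in the unit ball of $\mathbb R^n$. Suppose the matrices $a_P$ are $A$-Lipschitz with eigenvalues in $[\frac12,2n]$, and $|u|,|f_P|\le A$. Then on the half ball $\|u\|_{C^{1,\alpha}}\le C(n,A)$. If also $\|f_P\|_{C^\alpha}\le A$ for all $P$, then on the half ball $\|u\|_{C^{2,\alpha}}\le C(n,A)$.

**2.3 Fact.** Let $X$ be a smooth complete $n$-manifold with $\operatorname{Ric}\ge-(n-1)$. Besides Bishop–Gromov volume comparison, the following hold on balls $B=B(y,s)$ with $s\le1$.

(a) [Bus] $\int_B|f-f_B|\le C_n\,s\int_B|\nabla f|$, where $f_B$ is the mean of $f$ on $B$.

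(b) [WZ, Theorem 1.1] If $f$ is positive and $n$-harmonic on $B$, then $|\nabla\log f|(y)\le C_n/s$.

**2.4 Fact** [CCo]**.** Let $Y$ be a pointed Gromov–Hausdorff limit of smooth complete $n$-manifolds with $\operatorname{Ric}\ge-\varepsilon_j$, where $\varepsilon_j\to0$. If $Y$ contains a line, then $Y$ splits isometrically as $\mathbb R\times Y'$.

## 3. Technical Tools for Proofs

### Closed Manifolds

The smoothing and the gradient estimate below follow Guan and Wang [GW]. For our operator the argument is short, so we include it.

**3.1 Lemma.** *Let $(N,g_0)$ be a closed $n$-manifold and $f\in C^\infty(N)$. If $(*_f)$ has a smooth subsolution $\underline u$, then it has a solution $u\in C^{2,\alpha}(N)$ with $u\ge\underline u$. Moreover, if $U'\Subset U$ are open, and $f=0$ and $u\le A$ on $U$, then $\|\nabla u\|_{C^{1,\alpha}(U')}$ is bounded in terms of $A,U',U$ and $g_0|_U$ alone.*

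*Proof.* Let $\mathcal P$ be the set of nonnegative symmetric matrices of trace one. For $l\ge1$ put
$$G_l(S):=\frac1l\log\operatorname{tr}e^{lS}=\max_{P\in\mathcal P}\Bigl(\operatorname{tr}PS-\frac1l\operatorname{tr}P\log P\Bigr).$$
This function is smooth and orthogonally invariant, and its derivative lies in $\mathcal P$. It exceeds the largest eigenvalue of $S$ by an amount in $[0,(\log n)/l]$.

*A priori estimate.* Suppose $u$ is smooth and
$$G_l(S[u])=(n-1)e^{2u}+\varphi\quad\text{on }U,\qquad u\le A,\quad\|\varphi\|_{C^1}\le A.\tag{3.2}$$
The constants below do not depend on $l$. Put $w:=|\nabla u|^2/2$, $P:=DG_l(S[u])$ and $a:=I+(n-2)P$, so that $I\le a\le(n-1)I$. Differentiate (3.2) in the direction $\nabla u$, commute derivatives, and drop the nonnegative term $2(n-1)e^{2u}|\nabla u|^2$. This gives
$$a^{ij}\nabla_i\nabla_jw\ge|\nabla^2u|^2-C|\nabla u||\nabla w|-C(1+w).$$
Also $\operatorname{tr}S[u]\le nG_l(S[u])\le C$, which says that
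$$2(n-1)\Delta u+(n-1)(n-2)|\nabla u|^2\le C.$$
Since $n\ge3$, it follows that $|\nabla^2u|^2\ge cw^2-C$.

Let $0\le\eta\le1$ be a smooth cutoff supported in $U$. At a positive maximum of $\eta^2w$ we have $\nabla w=-2w\nabla\eta/\eta$, and so
$$0\ge a^{ij}\nabla_i\nabla_j(\eta^2w)\ge c\,\eta^2w^2-C\eta w^{3/2}-Cw-C.$$
Multiplying by $\eta^2$ gives $\eta^2w\le C$. Thus $\nabla u$ is locally bounded.

In small charts with a smooth orthonormal frame, (3.2) has the form in Fact 2.2. Each $f_P$ is the sum of $(n-1)e^{2u}+\varphi$, a bounded constant, and a quadratic polynomial in $\nabla u$ with uniformly smooth coefficients. Apply the first part of Fact 2.2 to $u-u(x_0)$, and then the second part. This bounds $\|\nabla u\|_{C^{1,\alpha}(U')}$.

*Existence.* Put $\varphi_0:=G_l(S[\underline u])-(n-1)e^{2\underline u}$, so that $\varphi_0\ge-f$. Consider the equation in (3.2) on $N$ with $\varphi=(1-s)\varphi_0-sf$, for $0\le s\le1$. At $s=0$ it is solved by $\underline u$. Since $\varphi\le\varphi_0$, the proof of Lemma 2.1 shows that every solution satisfies $u\ge\underline u$. At a maximum of $u$ we have $(n-1)e^{2u}\le G_l(-\operatorname{Ric}_{g_0})-\varphi$.

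Solutions in $C^{2,\alpha}$ are smooth by Schauder theory, so the a priori estimate bounds them in $C^{2,\alpha}(N)$, uniformly in $s$ and $l$. The linearized operator is uniformly elliptic with zero order coefficient $-2(n-1)e^{2u}<0$, hence invertible. The continuity method therefore reaches $s=1$. Let $l\to\infty$ along a subsequence that converges in $C^2$. The local estimate passes to the limit. ∎

### Complete Solutions on Compact Domains

**3.3 Lemma.** *Each smooth domain $D\Subset M$ carries a solution $u_D\in C^{2,\alpha}_{\rm loc}(D)$ such that $u_D\to\infty$ at $\partial D$ and $e^{2u_D}g_0$ is complete. If $U'\Subset U\subset D$, then $\|\nabla u_D\|_{C^{1,\alpha}(U')}$ is bounded by a constant that is independent of $D$.*

*Proof.* By doubling a slightly larger domain, embed a neighborhood of $\overline D$ isometrically in a closed connected manifold $N$. Choose a smooth $f\ge0$ on $N$ that vanishes exactly on $\overline D$.

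We first find a subsolution by a Morse function argument, as in [Yu]. Take a Morse function $\psi\ge0$ on $N$, and move its critical points out of $\overline D$ by a diffeomorphism. With $e:=\nabla\psi/|\nabla\psi|$ we have on $\overline D$
$$S[e^{A\psi}](e,e)=e^{A\psi}\bigl((n-1)A^2|\nabla\psi|^2+O(A)\bigr)+O(1),$$
which is positive for large $A$. Hence $Q[e^{A\psi}]+t_0f>0$ on $N$ for some $t_0$. Subtracting a large constant gives a subsolution $\underline u$ of $(*_{tf})$ for all $t\ge t_0$. Let $u_t\ge\underline u$ be the solution from Lemma 3.1.

If $\eta$ is smooth and supported in $N\setminus\overline D$, then $\underline u+\eta$ is a subsolution of $(*_{tf})$ for large $t$. By comparison, $u_t\to\infty$ locally uniformly on $N\setminus\overline D$.

On a coordinate ball $\{|x|<r\}\Subset D$, the function $\log\bigl(C/(r^2-|x|^2)\bigr)$ is a supersolution for large $C$. Indeed, its $Q$ is $O((r^2-|x|^2)^{-2})$ and does not depend on $C$. So the $u_t$ are locally bounded above in $D$, independently of $t$ and $D$. By Lemma 3.1, a sequence of them converges in $C^2_{\rm loc}(D)$ to a solution $u_D$ with the stated bound.

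Let $d$ be the signed distance to $\partial D$, positive in $D$. Fix a small $d_0>0$. For $0<s<d_0$, consider $v_s:=-\log(d+2s)-C$ on the collar $\{-s\le d\le d_0\}$. There
$$S[v_s](\nabla d,\nabla d)=\frac{n-1}{(d+2s)^2}+O\Bigl(\frac1{d+2s}\Bigr)\ge\frac1{(d+2s)^2}.$$
Choose $C$ with $(n-1)e^{-2C}\le1$ and $-\log d_0-C\le\min\underline u$. Then $v_s$ is a subsolution of $(*_{tf})$. It lies below $u_t$ on $\{d=d_0\}$, and also on $\{d=-s\}$ once $t$ is large. Hence $u_t\ge v_s$ on the collar. Letting $t\to\infty$ and then $s\to0$, we obtain $u_D\ge-\log d-C$ near $\partial D$. This gives both blow-up and completeness. ∎

### A Loewner Estimate

The next lemma is a local form of an estimate of Heinonen and Koskela [HK], and we use their argument.

**3.4 Lemma.** *Let $X$ be as in Fact 2.3, $x\in X$ and $0<r\le\frac14$. Suppose $\operatorname{vol}B(y,s)\ge v_0s^n$ whenever $y\in\overline B(x,r)$ and $s\le1$. Let $F_0,F_1\subset\overline B(x,r)$ be connected sets of diameter at least $r/2$. If $f\in W^{1,n}_{\rm loc}$ is continuous, $f=0$ on $F_0$, and $f\ge a>0$ on $F_1$, then*
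$$\int_{B(x,3r)}|\nabla f|^n\ge c\,a^n,\qquad c=c(n,v_0)>0.$$

*Proof.* Let $\nu:=|\nabla f|^n\,d\mathrm{vol}$, $B:=B(x,r)$ and $s_m:=2^{1-m}r$. By Fact 2.3(a), Hölder's inequality and the volume bound, the mean oscillation of $f$ on $B(y,s_m)$ is at most $C\nu(B(y,s_m))^{1/n}$. Telescoping and volume doubling give
$$|f(y)-f_B|\le C\sum_{m\ge0}\nu\bigl(B(y,s_m)\bigr)^{1/n}\qquad(y\in\overline B).$$
On one of the two sets, call it $F$, the left side is everywhere at least $a/2$. Since $\sum2^{-m/n}<\infty$, each $y\in F$ has a radius $s=s_m$ with $\nu(B(y,s))\ge c'a^ns/r$.

Select disjoint balls among these whose fivefold enlargements cover $F$. As $F$ is connected, their radii satisfy $\sum10s\ge r/2$. They all lie in $B(x,3r)$, so $\nu(B(x,3r))\ge c'a^n/20$. ∎

## 4. Proofs of Theorems D and A

### Proof of Theorem D

Approximate the conformal factor of $g_j$ by a smooth one in the fine $C^2$ topology, with error less than $1/j$, and then multiply all the metrics by $2$. In this way we may assume that each $g_j$ is smooth. We write $B_j$ for $g_j$-balls.

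Suppose $g$ is incomplete. Then some piecewise smooth path $\gamma:[0,1)\to M$ of finite $g$-length $L$ eventually leaves every compact set. Fix a closed coordinate ball $K$ and a compact neighborhood $K'$ of $K$. After discarding an initial part of $\gamma$ and finitely many $D_j$, we may assume that $\gamma$ misses $K'$ and that $K'\cup\{\gamma(0)\}\subset D_1$.

*Step 1: The potentials have little energy near infinity.* The energy $\mathcal E(f):=\int|\nabla f|^n\,d\mathrm{vol}$ is the same for all conformal metrics. Let $f_i$ minimize it among functions in $W^{1,n}_0(D_i)$ that equal $1$ on $K$, and extend $f_i$ by zero. By standard nonlinear potential theory [HKM], $f_i$ is continuous on $M$, it is positive and $n$-harmonic in $D_i\setminus K$, and $f_i\ge f_1$.

The numbers $\mathcal E(f_i)$ decrease. For $i\ge i_0$ the function $(f_i+f_{i_0})/2$ competes with $f_i$, so Clarkson's inequality gives
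$$\mathcal E\Bigl(\frac{f_i-f_{i_0}}2\Bigr)\le\frac{\mathcal E(f_{i_0})-\mathcal E(f_i)}2 .$$
Since $f_{i_0}$ vanishes outside $D_{i_0}$, for every $\varepsilon>0$ there is an $i_0$ such that
$$\int_{M\setminus D_{i_0}}|\nabla f_i|^n<\varepsilon\quad\text{for all }i\ge i_0.\tag{4.1}$$

*Step 2: The potentials stay large along $\gamma$.* Fix a positive $r_0\le1$ that is less than the $g$-distance from $K$ to $\partial K'$. For large $i$, every $g_i$-ball of radius $r_0$ centered on $\gamma$ misses $K$. Fact 2.3(b), applied in the complete manifold $(D_i,g_i)$, gives
$$|\nabla\log f_i|_{g_i}\le C_0:=C_n/r_0$$
at all points of $\gamma$ in $D_i$. For fixed $t<1$ and large $i$, the path $\gamma[0,t]$ lies in $D_i$ and has $g_i$-length at most $L+1$. Therefore
$$f_i\ge a:=f_1(\gamma(0))\,e^{-C_0(L+1)}\quad\text{on }\gamma[0,t].$$
The number $a>0$ does not depend on $t$.

*Step 3: There is no collapse along $\gamma$.* The $g_j$-volumes of $B_j(\gamma(0),1)$ are bounded below, because $g_j\to g$ near $\gamma(0)$. For fixed $t$ and large $j$, every $y\in B_j(\gamma(t),1)$ is within $g_j$-distance $L+2$ of $\gamma(0)$. By Bishop–Gromov comparison, $B_j(y,s)$ has volume at least $v_0s^n$ for all such $y$ and all $s\le1$. Again $v_0>0$ does not depend on $t$.

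*Step 4: The contradiction.* Let $c=c(n,v_0)$ be the constant of Lemma 3.4. We make the following choices, in order.

- Choose $i_0$ so that (4.1) holds with $\varepsilon=ca^n$.
- Choose $0<r<\frac14$ so that $10r$ is less than the $g$-distance from $\overline D_{i_0}$ to $\partial D_{i_0+1}$.
- Choose $t$ so that $\gamma[t,1)$ misses $\overline D_{i_0+1}$ and has $g$-length less than $r/4$. Put $x:=\gamma(t)$.
- Choose $i\ge i_0$ with $f_i\ge a$ on $\gamma[0,t]$, and then $t'>t$ so that $\gamma[t',1)$ misses $D_i$.
- Choose $j$ so large that Step 3 applies at $t$, that $\gamma[0,t']\subset D_j$, that $\gamma[t,t']$ has $g_j$-length less than $r/2$, and that $B_j(x,3r)$ misses $D_{i_0}$.

Follow $\gamma$ backward from $x$. Since $\gamma(0)\in D_{i_0}$, we reach $\partial B_j(x,r)$. This gives an arc $F_1\subset\overline B_j(x,r)$ of diameter at least $r$ on which $f_i\ge a$.

Now follow $\gamma$ forward from $\gamma(t')\in B_j(x,r/2)$. The ball $\overline B_j(x,r)$ is compact because $g_j$ is complete, so $\gamma$ leaves it. This gives an arc $F_0\subset\overline B_j(x,r)$ of diameter at least $r/2$ on which $f_i=0$.

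By Lemma 3.4 in $(D_j,g_j)$, the energy of $f_i$ in $B_j(x,3r)$ is at least $ca^n$. This ball lies outside $D_{i_0}$, which contradicts (4.1). ∎

### Proof of Theorem A

Exhaust $M$ by smooth domains $D_1\Subset D_2\Subset\cdots$, let $u_j:=u_{D_j}$, and fix $p\in D_1$. Since $u_j\to\infty$ at $\partial D_j$, comparison shows that $u_{j+1}\le u_j$, and that every subsolution on $M$ lies below every $u_j$. By Lemma 3.3, the gradients $\nabla u_j$ are bounded in $C^{1,\alpha}$ on each compact set.

Suppose $u_j(p)$ is bounded below. Then $u_j$ decreases to a function $u\in C^{2,\alpha}_{\rm loc}$, with convergence in $C^2_{\rm loc}$. This $u$ is a solution and lies above every subsolution. So $M$ is of hyperbolic type, and $g_M=e^{2u}g_0$ is complete by Theorem D.

Suppose instead that $u_j(p)\to-\infty$. Then $M$ has no subsolution. The metrics $e^{2(u_j-u_j(p))}g_0$ are complete on $D_j$ and have $\mu\equiv-e^{2u_j(p)}$, which tends to $0$. A subsequence converges in $C^2_{\rm loc}$ to a $C^{2,\alpha}$ metric with $\mu\equiv0$. This metric is complete by Theorem D. ∎

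### Consequences

**4.2 Corollary.** (a) *Let $\phi:M\to M'$ be a conformal immersion of noncompact $n$-manifolds, with $M'$ of hyperbolic type. Then $M$ is of hyperbolic type and $\phi^*g_{M'}\le g_M$. Equality holds if $\phi$ is a covering.*

(b) *If $M$ has at least three ends, then it is of hyperbolic type.*

*Proof.* (a) The metric $\phi^*g_{M'}$ has $\mu\equiv-1$, which gives the inequality. In particular conformal diffeomorphisms are isometries. So the Poincaré metric of a universal cover descends, and by maximality it descends to the Poincaré metric of the base. Apply this to both $M$ and $M'$.

(b) Otherwise Theorem A gives a complete $C^{2,\alpha}$ metric with $\operatorname{Ric}\ge0$. It contains a line, since $M$ has more than one end. By fine $C^2$ approximation it is a limit as in Fact 2.4, so it splits as $\mathbb R\times Y'$. Such a product has at most two ends. ∎

The next statement is proved by the method of Ahlfors and Yau.

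**4.3 Proposition.** *Let $g$ be a smooth complete conformal metric with $\mu_g\ge-1$ and sectional curvature bounded below. Then every conformal metric with $\mu\le-1$ is at most $g$. If $\mu_g\equiv-1$, then $g=g_M$.*

*Proof.* Take $g_0=g$ and let $r$ be the distance from a fixed point. On $\{r<R\}$ put $v:=\varepsilon-\log(1-r^2/R^2)$, where $\varepsilon>0$. Hessian comparison gives $\nabla^2r^2\le C(1+r)$, in the sense of upper barriers at the cut locus. Hence
$$Q[v]\le(n-1+C/R)(1-r^2/R^2)^{-2}<(n-1)e^{2v}$$
for large $R$. By the proof of Lemma 2.1, every subsolution lies below $v$. Let $R\to\infty$ and then $\varepsilon\to0$. ∎

For example, a complete hyperbolic metric is its own Poincaré metric.

## 5. Metric Estimates: Proof of Theorem B

Write $g_\Omega=\lambda_\Omega^2|dx|^2$. By Corollary 4.2(a), $g_\Omega$ is Möbius invariant and decreases when $\Omega$ grows. On a bounded domain, a solution that blows up at the boundary is the Poincaré metric, by comparison. So the unit ball has $\lambda=2/(1-|x|^2)$, and in general $\lambda_\Omega\le2/\delta$.

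### Annuli and Punctured Balls

Put $t:=\log|x|$ and take the cylinder $g_0=|dx|^2/|x|^2$ as background. For $w=w(t)$, the eigenvalues of $S[w]$ are
$$(n-1)w''\quad\text{(radial)},\qquad w''+(n-2)(w'^2-1)\quad\text{(tangential)}.$$
Let $\kappa:=\pi/(2b)$ and $e^w:=\kappa/\cos\kappa t$ for $|t|<b$. Then $w''=e^{2w}$ and $w'^2=e^{2w}-\kappa^2$. The radial eigenvalue is the larger one, so $w$ is a solution. Thus the annulus $\{e^{-b}<|x|<e^b\}$ has
$$\lambda(x)=\frac{\kappa}{|x|\cos(\kappa\log|x|)}.\tag{5.1}$$
In the same way $e^w=1/|t|$ gives a solution on the punctured unit ball. It is the limit of the Poincaré metrics of the annuli $\{\varepsilon<|x|<1\}$, so it is the Poincaré metric of the punctured ball.

### Three Omitted Points

Letting $b\to\infty$ in (5.1) shows that $\mathbb R^n\setminus\{0\}$ is not of hyperbolic type. Hence $\mathbb R^n$ is not either. On the other hand, a sphere with three punctures has three ends. By Corollary 4.2 it is of hyperbolic type, and so are its subdomains. This proves the first assertion of Theorem B.

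**5.2 Lemma.** *Let $e$ be a unit vector and let $\lambda_*$ be the Poincaré density of $\mathbb R^n\setminus\{0,e\}$. Then*
$$\lambda_*(x)\ge\frac{c_n}{|x|\,(1+|\log|x||)}.$$

*Proof.* Choose $0<c\le1$ so small that $\sigma(x):=c/(|x|\log(1/|x|))$ is less than $\lambda_*$ on $\{|x|=\frac12\}$. Then $\log\sigma$ is a subsolution on the punctured ball. Let $u_j$ be as in the proof of Theorem A, now with Euclidean background, so that $e^{u_j}$ decreases to $\lambda_*$. Comparison on $D_j\cap\{|x|<\frac12\}$ gives $\sigma\le e^{u_j}$. Hence $\lambda_*\ge\sigma$ for $0<|x|\le\frac12$.

The symmetry $x\mapsto x/|x|^2$ gives the estimate for $|x|\ge2$. The symmetry $x\mapsto e-x$ shows that $\lambda_*$ is bounded below near $e$. The remaining set is compact. ∎

### The Two-Sided Estimate

Let $x\in\Omega$ and $a\in E$. The annulus $\{y:|\log(|y-a|/|x-a|)|<\beta_a(x)\}$ lies in $\Omega$. So (5.1) gives $\lambda(x)\,|x-a|\,\beta_a(x)\le\pi/2$. Since $|x-a|\ge\delta(x)$, we get $\lambda\delta\beta\le\pi/2$; in particular $\beta$ is finite. Together with $\lambda\delta\le2$, this yields $\lambda\delta(1+\beta)\le4$.

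Now let $a$ be a nearest boundary point to $x$. For each $b\in E\setminus\{a\}$ we have $\Omega\subset\mathbb R^n\setminus\{a,b\}$. Apply Lemma 5.2 after a similarity, and optimize over $b$:
$$\lambda(x)\ge\frac{c_n}{\delta(x)(1+\beta_a(x))}\ge\frac{c_n}{\delta(x)(1+\beta(x))}.\qquad∎$$

## 6. Proof of Theorem C(a)

Put $m:=1+\beta$. By Theorem B we may replace $h$ by the bi-Lipschitz equivalent distance with density $1/(\delta m)$. We do so in this section and the next. Constants then depend only on $\Lambda$.

As in [BuH], the two metrics differ only inside large separating annuli, and a chordarc path cannot travel far into such an annulus and come back. We organize the argument by a family of disjoint spheres.

### Local Estimates

For $a\in E$ the function $\log|x-a|$ has gradient at most $1/\delta$, so it is $1$-Lipschitz for $k$. Hence so are $\beta_a$ and $m$. Along a path $\gamma$ starting at $x$, we therefore have $m\le m(x)+s$ at quasihyperbolic arclength $s$. Integrating gives
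$$\ell_k(\gamma)\le m(x)\bigl(e^{\ell_h(\gamma)}-1\bigr).\tag{6.1}$$
In particular $(\Omega,h)$, like $(\Omega,k)$, is a proper geodesic space.

**6.2 Lemma.** *If $\gamma$ is $\Lambda$-chordarc for $h$ or for $k$, and its endpoints satisfy $k(x,y)\le2\pi$, then $\ell_k(\gamma)\le e^{50\Lambda}$.*

*Proof.* This is clear for $k$. On a $k$-geodesic from $x$ to $y$ we have $m\ge m(x)/(1+2\pi)$, so $h(x,y)\le50/m(x)$. If $\gamma$ is chordarc for $h$, then (6.1) and $m\ge1$ give
$$\ell_k(\gamma)\le m(x)\bigl(e^{50\Lambda/m(x)}-1\bigr)\le e^{50\Lambda}.\qquad∎$$

For each $x$ with $\beta(x)>10$, fix $a=a(x)\in E$ with $\beta_a(x)>\beta(x)-1$. Let $\Sigma(x)$ be the sphere through $x$ with center $a$, and put $\tau(y):=\log(|y-a|/|x-a|)$. Where $|\tau|\le\beta_a(x)-1$ we have $\delta(y)\ge|y-a|/2$. In this shell, therefore, two points on one sphere about $a$ are joined on that sphere by an arc of $k$-length at most $2\pi$, and
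$$|\tau(y)|\le k(x,y)\le2|\tau(y)|+2\pi.\tag{6.3}$$

### Gates

Choose a maximal subset of $\{\beta>10\}$ whose points are at mutual $k$-distance at least $20$. We call the spheres $\Sigma(x)$ through the chosen points *gates*. They form a locally finite family, and distinct gates are more than $7$ apart in $k$. If $\beta(y)>10$, then some gate lies entirely within $k$-distance $27$ of $y$.

The *sides* of a gate are the two components of its complement in $\mathbb R^n$. A gate *separates* two points if they lie on different sides. Each closed side of a gate is connected, and every other gate lies on one side of it.

**6.4 Lemma.** *If no gate separates $x$ from $y$, then $m(x)\simeq m(y)$.*

*Proof.* By symmetry we may assume $\beta(x)>200$, since otherwise both values are bounded. Normalize so that $a(x)=0$ and $|x|=1$. The points $e^{\pm50}x$ have $\beta>10$. So there are gates
$$\Sigma^+\subset\{e^{23}<|z|<e^{77}\},\qquad\Sigma^-\subset\{e^{-77}<|z|<e^{-23}\}.$$
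Their centers lie in $E$ and have modulus less than $e^{77}$, hence at most $e^{-199}$. Thus both gates surround the origin, and $x$ lies between them. Neither gate separates $x$ from $y$, so $|\log|y||\le77$. By (6.3), $|m(x)-m(y)|\le k(x,y)\le161$. ∎

**6.5 Lemma.** *Let $\gamma$ be $\Lambda$-chordarc for $h$ or for $k$, with endpoints $x,y$ that no gate separates. Then $m\simeq m(x)$ along $\gamma$.*

*Proof.* Let $z\in\gamma$. By Lemma 6.4 we may assume that some gates separate $x$ from $z$. There are finitely many. Let $w$ be the first point of $\gamma$ on one of them, say on $\Sigma$. Since $\Sigma$ does not separate $x$ from $y$, the path meets $\Sigma$ again after $z$. By Lemma 6.2, $k(z,w)\lesssim1$, so $m(z)\simeq m(w)$.

Suppose a gate $\Sigma'$ separates $x$ from $w$. Then $\gamma$ meets $\Sigma'$ before $w$, so $\Sigma'$ does not separate $x$ from $z$. Thus $x$ and $z$ lie in the closed side of $\Sigma'$ that does not contain $w$. This set is connected and misses $\Sigma$, which contradicts the choice of $\Sigma$. So no gate separates $x$ from $w$, and $m(w)\simeq m(x)$ by Lemma 6.4. ∎

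### Comparing Lengths

Let $\{d,d'\}=\{h,k\}$. Let $\gamma$ be $\Lambda$-chordarc for $d$, from $x$ to $y$, and let $\gamma'$ be a $d'$-geodesic from $x$ to $y$. Subpaths of $\gamma$ are also $\Lambda$-chordarc, so it suffices to prove that $\ell_{d'}(\gamma)\lesssim\ell_{d'}(\gamma')$.

Let $\Sigma_1,\dots,\Sigma_N$ be the gates that separate $x$ from $y$, ordered by inclusion of the sides containing $x$. Let $x_i$ and $x_i'$ be the first points of $\gamma$ and $\gamma'$ on $\Sigma_i$. Put $x_0=x_0':=x$ and $x_{N+1}=x_{N+1}':=y$. These points cut the two paths into consecutive subpaths $\gamma_i$ and $\gamma_i'$, for $0\le i\le N$.

No gate separates the endpoints of $\gamma_i$, or those of $\gamma_i'$. Indeed, since closed sides are connected, such a gate would separate $x$ from $y$ and be missing from our list. By Lemma 6.5 and $k(x_i,x_i')\le2\pi$,
$$m\simeq m_i:=m(x_i)\ \text{ on }\gamma_i\cup\gamma_i',\qquad m_i\simeq m_{i+1}.$$

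If $N\le1$, then $m\simeq m_0$ on both paths. The inequality $\ell_d(\gamma)\le\Lambda\ell_d(\gamma')$ then gives $\ell_{d'}(\gamma)\lesssim\ell_{d'}(\gamma')$ directly.

Suppose $N\ge2$. The endpoints of $\gamma_i$ are joined by $\gamma_i'$ together with at most two arcs on gates. Each of these arcs has $k$-length at most $2\pi$, and $m\simeq m_i$ on it. The chordarc condition, for either choice of $d$, therefore gives
$$\ell_k(\gamma_i)\lesssim\ell_k(\gamma_i')+1.$$
Put $\omega_i:=1$ if $d'=k$, and $\omega_i:=1/m_i$ if $d'=h$. We have $\ell_k(\gamma_i')\ge7$ for $1\le i\le N-1$, while $\omega_0\simeq\omega_1$ and $\omega_N\simeq\omega_{N-1}$. Hence
$$\ell_{d'}(\gamma)\lesssim\sum_{i=0}^N\omega_i\bigl(\ell_k(\gamma_i')+1\bigr)\lesssim\sum_{i=0}^N\omega_i\,\ell_k(\gamma_i')\lesssim\ell_{d'}(\gamma').\qquad∎$$

## 7. Gromov Hyperbolicity: Proof of Theorem C(b)

Suppose $(\Omega,k)$ is Gromov hyperbolic. By part (a), the sides of an $h$-geodesic triangle are uniformly chordarc for $k$. So the triangle is uniformly thin for $k$, and hence also for $h\le k$.

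Conversely, suppose $(\Omega,h)$ is Gromov hyperbolic. Let $z$ lie on the side $[x,y]$ of a $k$-geodesic triangle, and let $P$ be the union of the other two sides. By part (a), $h(z,P)\le\Theta$, where $\Theta$ depends only on the hyperbolicity constant. If $\beta(z)\le20$, then (6.1) gives $k(z,P)\le21e^\Theta$.

Suppose $\beta(z)>20$. Let $A$ be the shell $\{|\tau|\le10\}$ about $\Sigma(z)$, with $\tau$ defined from $z$ as in Section 6. If $P$ missed $A$, then $x$ and $y$ would lie on the same side of $A$. The geodesic $[x,y]$ would then meet one boundary sphere of $A$ both before and after $z$. These two points would be at most $2\pi$ apart in $k$, yet by (6.3) the part of the geodesic between them would have length at least $20$. So $P$ meets $A$, and (6.3) gives $k(z,P)\le20+2\pi$.

Thus $k$-geodesic triangles are uniformly thin. ∎
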